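\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\ce{\coloneqq}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\G{\mathcal{G}}
\def\R{\mathcal{R}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\CUT}{CUT}
\DeclareMathOperator{\MET}{MET}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sav}{sav}

\title[The Lov\'asz--Schrijver Rank of the Cut Polytope]{On Signed Vertex Stretching and the \\ Lov\'asz--Schrijver Rank of the Cut Polytope}
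\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number $r(K_n)$ of iterations that the linear Lov\'asz--Schrijver operator needs to obtain the cut polytope of $K_n$ from the triangle inequalities. Laurent proved in 2001 that $r(K_n)\le n-4$, with equality for $4\le n\le 7$. We disprove the conjecture that equality always holds, by showing that $n-r(K_n)$ tends to infinity. We also show that the conjecture is asymptotically correct: $r(K_n)\ge n-33\sqrt n$, which improves on the lower bound $n/2-O(1)$. This bound comes from the clique inequality, whose rank we determine to be $n-\Theta(\sqrt n)$. The proofs are based on a signed version of the rank-monotone vertex-stretching operation of Au and Tun\c{c}el.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Given a complete graph with vertex set $V$ and weighted edges, the \emph{maximum cut problem} asks for a bipartition of $V$ that maximizes the total weight of the edges between the two sides. We encode a bipartition by a vector $\s\in\set{\pm1}^V$. Its \emph{cut vector} $\delta(\s)$ has the entry $(1-\s_i\s_j)/2$ on each edge $\set{i,j}$. The problem is then to optimize a linear function over the \emph{cut polytope}
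\[
\CUT(V)\ce\conv\set{\delta(\s):\s\in\set{\pm1}^V}.
\]
The standard linear relaxation of $\CUT(V)$ is the \emph{metric polytope} $\MET(V)$. It consists of the vectors $y$ with entries in $[0,1]$ that satisfy the \emph{triangle inequalities}
\[
y_{ij}\le y_{ik}+y_{jk},\qquad y_{ij}+y_{ik}+y_{jk}\le2
\]
for all distinct $i,j,k\in V$. Its integral points are the cut vectors, and it equals $\CUT(V)$ exactly when $|V|\le4$~\cite{BM86}.

We are interested in how fast the linear lift-and-project operator $\LS$ of Lov\'asz and Schrijver~\cite{LS91} closes the gap between these polytopes. (The operator is often called $N$, and is defined in Section~\ref{sec2}.) It produces a chain of polytopes
\[
\MET(V)=\LS^0(V)\supseteq\LS^1(V)\supseteq\LS^2(V)\supseteq\cdots\supseteq\CUT(V).
\]
For $|V|=n$, let $r(K_n)$ be the least $t$ with $\LS^t(V)=\CUT(V)$. The general theory only bounds $r(K_n)$ by the number of variables, which is $\binom n2$. Laurent~\cite{Lau01} obtained a far better bound by contracting one edge in each iteration.

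\begin{theorem}[\cite{Lau01}]\label{thmLaurent}
For every $n\ge4$, we have $r(K_n)\le n-4$. Equality holds when $n\le7$.
\end{theorem}

This led to the following conjecture (see~\cite{Lau01} and the survey~\cite{LR05}).\footnote{The attribution of the conjecture is from memory. None of our results depends on it.}

\begin{conjecture}\label{conj}
For every $n\ge4$, we have $r(K_n)=n-4$.
\end{conjecture}

The corresponding question for the Lasserre hierarchy has been settled. Laurent~\cite{Lau03a} showed that $\lceil n/2\rceil$ levels are necessary, and Fawzi, Saunderson, and Parrilo~\cite{FSP} showed that they are sufficient. Up to a constant shift in the level, that hierarchy is at least as strong as the one above~\cite{Lau04}. Hence $r(K_n)\ge n/2-O(1)$. As far as we know, this and Theorem~\ref{thmLaurent} have been the best bounds for large $n$. Our main result improves both.

\begin{theorem}\label{thmMain}
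The following hold.
\begin{itemize}
\item[(i)] For every $d\ge1$, we have $r(K_n)<n-d$ for all sufficiently large $n$.
\item[(ii)] For every $n\ge1$, we have $r(K_n)\ge n-33\sqrt n$.
\end{itemize}
\end{theorem}

Thus, Conjecture~\ref{conj} is false, and it stays false if $4$ is replaced by any other constant. On the other hand, $r(K_n)/n$ tends to $1$. The proof of (i) uses Ramsey's theorem, so the threshold it gives for $n$ is very large. We do not determine the order of $n-r(K_n)$. We do determine the corresponding order for the \emph{clique inequality} $\sum_{i<j}y_{ij}\le\lfloor n^2/4\rfloor$, which is the inequality behind (ii).

\begin{theorem}\label{thmClique}
Let $|V|=n\ge5$. The least $t$ for which the clique inequality is valid for $\LS^t(V)$ lies between $n-33\sqrt n$ and $n-\sqrt{n/8}$.
\end{theorem}

Our starting point is an idea of Au and Tun\c{c}el~\cite{AT24} for the stable set problem. They observed that lift-and-project certificates survive the cloning and flipping of coordinates. Consequently, stretching a vertex into several copies and complemented copies cannot lower the rank. Maps that commute with lift-and-project operators were studied earlier by Hong and Tun\c{c}el~\cite{HT08}, and the behaviour of the cut relaxations under switching and graph minors was studied by Laurent~\cite{Lau01}. For cuts, we stretch a vertex into a set of vertices with prescribed relative signs. Every inequality on sufficiently many vertices turns out to contain a stretching of a structure in which some contractions need no iteration, and this gives (i). For (ii), we build certificates for partition equations by stretching certificates for smaller partition equations.

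The rest of the paper proceeds as follows. Section~\ref{sec2} fixes notation. Section~\ref{sec3} introduces signed vertex stretching, together with a contraction game that bounds the rank from above. We prove the two parts of Theorem~\ref{thmMain} in Sections~\ref{sec4} and~\ref{sec5}, which can be read independently. In Section~\ref{sec6}, we finish the proof of Theorem~\ref{thmClique} and show that the Sherali--Adams rank is also $n-o(n)$. Section~\ref{sec7} lists some remaining questions.

\section{Preliminaries}\label{sec2}

In this section, we recall the operator $\LS$ and describe valid inequalities for the cut polytope as functions of $\s$. We write $[m]\ce\set{1,\dots,m}$, and $e_i$ denotes a unit vector.

\subsection{The $\LS$ operator}

Given a polytope $P\subseteq[0,1]^m$, let $\cone(P)\ce\set{(\lambda,\lambda y):\lambda\ge0,\ y\in P}$, where the additional coordinate has index $0$. Let $\widehat{\LS}(P)$ be the set of symmetric matrices $Y$ of order $m+1$ such that
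\[
Ye_0=\diag(Y)\quad\text{and}\quad Ye_i,\ Y(e_0-e_i)\in\cone(P)\ \text{ for all } i\in[m].
\]
Then $\LS(P)\ce\{y: Ye_0=(1,y)\text{ for some }Y\in\widehat{\LS}(P)\}$. We need the following standard facts.

\begin{lemma}[\cite{LS91}]\label{lemLS}
The set $\LS(P)$ is a polytope that contains every $0$-$1$ point of $P$. For every $i\in[m]$, it is contained in $\conv\set{y\in P:y_i\in\set{0,1}}$.
\end{lemma}

We let $\LS^t(V)$ be the result of applying $\LS$ to $\MET(V)$ a total of $t$ times.

\subsection{The $\LS$-rank of an inequality}

It is convenient to describe a point $y$ by the numbers $x_{ij}\ce1-2y_{ij}$, with $x_{ii}\ce1$. At the point $\delta(\s)$ we have $x_{ij}=\s_i\s_j$. In these terms, $\MET(V)$ is defined by
\begin{equation}\label{eqTri}
1+\a\b x_{ij}+\a\gamma x_{ik}+\b\gamma x_{jk}\ge0\qquad(i,j,k\in V,\ \ \a,\b,\gamma\in\set{\pm1}).
\end{equation}
We allow repeated indices here, which accounts for the bounds $|x_{ij}|\le1$.

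A \emph{quadratic} on $V$ is a function on $\set{\pm1}^V$ of the form
\[
f(\s)=c+\sum_{\set{i,j}}w_{ij}\s_i\s_j,
\]
where the sum runs over pairs of distinct vertices. The coefficients are determined by $f$, and we call $w_{ij}=w_{ji}$ the \emph{weights} of $f$. Every product of two linear forms in $\s$ is a quadratic. For vectors $B,C\in\mR^V$ with disjoint supports, we write
\[
w(B,C)\ce\sum_{i\ne j}B_iC_jw_{ij}.
\]

We identify $f$ with the affine function $c+\sum w_{ij}x_{ij}$, and say that $f$ is \emph{$t$-valid} if this function is nonnegative on $\LS^t(V)$. A $t$-valid quadratic is nonnegative on $\set{\pm1}^V$. Conversely, a nonnegative quadratic $f$ is $t$-valid for some $t$, and the least such $t$ is its \emph{rank} $r(f)$. Thus, $r(K_n)$ is the largest rank of a nonnegative quadratic on $n$ vertices. Up to a positive factor, the clique inequality corresponds to
\[
f_n(\s)\ce\Big(\sum_{i\in V}\s_i\Big)^2-\pi_n,
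\]
where $\pi_n\in\set{0,1}$ is the parity of $n$.

\section{The signed vertex-stretching operation}\label{sec3}

In this section, we adapt the star-homomorphisms of~\cite{AT24} to cuts. A \emph{signed map} from $V$ to $U$ is a function $g:V\to U$ together with signs $s_i\in\set{\pm1}$ for $i\in V$. It acts in the opposite direction on sign vectors and on points, by
\[
[\tilde g(\tau)]_i\ce s_i\tau_{g(i)},\qquad[\tilde g(x)]_{ij}\ce s_is_jx_{g(i)g(j)}.
\]
The two actions agree on cut vectors. We say that $\tilde g$ \emph{stretches} each vertex $u\in U$ into the signed set $g^{-1}(u)$. The proof of the next result follows the argument in~\cite[Section 3]{AT24}.

\begin{proposition}\label{propStretch}
For every signed map from $V$ to $U$ and every $t\ge0$, the map $\tilde g$ sends $\LS^t(U)$ into $\LS^t(V)$. Hence, if $f$ is $t$-valid on $V$, then $f\circ\tilde g$ is $t$-valid on $U$.
\end{proposition}

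\begin{proof}
We use induction on $t$. Each inequality~\eqref{eqTri} for $\tilde g(x)$ is an inequality~\eqref{eqTri} for $x$, which settles the case $t=0$.

Let $t\ge1$, and let $Y\in\widehat{\LS}(\LS^{t-1}(U))$ have $Ye_0=(1,y)$. In the $y$-coordinates, every entry of the image of $y$ has one of the forms $y_k$, $1-y_k$, $0$, or $1$. The homogenization of $\tilde g$ is therefore a matrix $A$ whose row $0$ is $e_0$, and whose row $i$ is a vector $a_i$ of the form $e_k$, $e_0-e_k$, $0$, or $e_0$. In each case $a_i^\top Ya_i=a_i^\top Ye_0$, and both $Ya_i$ and $Y(e_0-a_i)$ lie in $\cone(\LS^{t-1}(U))$.

Now let $Y'\ce AYA^\top$. Then $Y'$ is symmetric and $Y'e_0=\diag(Y')$. By the inductive hypothesis, $Y'e_i=AYa_i$ and $Y'(e_0-e_i)=AY(e_0-a_i)$ lie in $\cone(\LS^{t-1}(V))$. Since $Y'e_0=AYe_0$, the claim follows.
\end{proof}

In particular, the rank of a quadratic is not changed by \emph{switching} a vertex $i$ (that is, replacing $\s_i$ by $-\s_i$). Nor is it changed by adding or removing vertices on which the quadratic does not depend.

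The reverse of stretching is contraction. Given distinct $u,v\in V$ and $s\in\set{\pm1}$, let $f/(u,v,s)$ be the quadratic on $V\setminus\set u$ obtained from $f$ by substituting $\s_u=s\s_v$. We say that $u$ is \emph{dominated} by $v$ if
\[
|w_{uv}|\ge\sum_{j\ne u,v}|w_{uj}|.
\]
Finally, the \emph{saving} of a nonnegative quadratic $f$ on $V$ is $\sav(f)\ce|V|-r(f)$. Part (i) below is the argument behind Theorem~\ref{thmLaurent}, and part (ii) is a form of a familiar preprocessing rule for the maximum cut problem.

\begin{lemma}\label{lemMoves}
Let $f$ be a nonnegative quadratic on $V$, and let $u,v\in V$ be distinct.
\begin{itemize}
\item[(i)] For some $s\in\set{\pm1}$, we have $\sav(f)\ge\sav(f/(u,v,s))$.
\item[(ii)] If $u$ is dominated by $v$, then $\sav(f)\ge\sav(f/(u,v,s))+1$ for some $s\in\set{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $f/(u,v,s)$ as a quadratic on $V$, which does not change its rank. Then
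\begin{equation}\label{eqDiff}
f-f/(u,v,s)=-sw_{uv}(1-sx_{uv})+\sum_{j\ne u,v}w_{uj}(x_{uj}-sx_{vj}).
\end{equation}
Also, \eqref{eqTri} gives $|x_{uj}-sx_{vj}|\le1-sx_{uv}$ on $\MET(V)$.

For (i), let $t$ be the larger of the ranks of the two contractions. The difference~\eqref{eqDiff} vanishes at every point of $\MET(V)$ with $x_{uv}=s$. So $f$ is nonnegative at every point of $\LS^t(V)$ with $x_{uv}=\pm1$, and Lemma~\ref{lemLS} gives $r(f)\le t+1$.

For (ii), choose $s$ with $sw_{uv}\le0$. Then~\eqref{eqDiff} is nonnegative on $\MET(V)$, and so $r(f)\le r(f/(u,v,s))$.
\end{proof}

We use Lemma~\ref{lemMoves} through the following game. A position is a nonnegative quadratic. In each move, the \emph{prover} names two vertices, the \emph{adversary} chooses a sign, and the two vertices are contracted with this sign. By Lemma~\ref{lemMoves}(i), the adversary can always prevent the saving from increasing. Therefore,
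\begin{equation}\label{eqGame}
\text{if the prover can force a position of saving at least $d$ from $f$, then $\sav(f)\ge d$.}
\end{equation}

Each vertex of a later position stretches into a signed set of original vertices. We record this set as a vector in $\set{0,\pm1}^V$ and call it a \emph{block}. The initial blocks are the unit vectors, and the weight between blocks $B$ and $C$ is $w(B,C)$. A move replaces two blocks $B,C$ by $B+C$ or by $\pm(B-C)$.

\begin{example}
We show that $r(f_9)\le4$, which is below the bound in Theorem~\ref{thmLaurent}. Up to switching, every position is $(b^\top\s)^2-1$ for an integer vector $b\ge0$. A position with at least five vertices, one of which is dominated, has saving at least $5$ by Theorem~\ref{thmLaurent} and Lemma~\ref{lemMoves}(ii). This applies if some entry of $b$ is zero.

The prover first names three disjoint pairs. If no zero entry appears, then $b=(2,2,2,1,1,1)$. The prover then names two vertices with entry $2$. This gives either a zero entry or $b=(4,2,1,1,1)$, where the second vertex is dominated by the first. Thus, $\sav(f_9)\ge5$.
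\end{example}

\section{Saving iterations via ladders}\label{sec4}

In this section, we prove Theorem~\ref{thmMain}(i). We first describe a pattern of weights that produces many dominated vertices, and then show that the prover can always force this pattern. Throughout the section, we fix an integer $d\ge1$ and let $L\ce9d$.

\subsection{Ladders}

For $\ell\in[d]$, write $(i,p,q)\ce(3\ell-2,3\ell-1,3\ell)$. The \emph{rungs of level $\ell$} are the triples
\begin{equation}\label{eqRungs}
(i;j,p)\ \text{ for } j\in[i-1],\qquad(i;p,q),\qquad(p;j,q),\ (q;j,p)\ \text{ for } j\in[i].
\end{equation}
Let $\R$ be the set of rungs of all levels. Notice that every rung $(u;v,v')$ consists of three distinct indices, with $v<v'$. We say that blocks $B_1,\dots,B_{3d}$ form a \emph{ladder} if
\begin{equation}\label{eqLadder}
L\,|w(B_u,B_v)|\le|w(B_u,B_{v'})|\qquad\text{for all }(u;v,v')\in\R.
\end{equation}

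\begin{lemma}\label{lemLadder}
A position that contains a ladder and at least one other vertex has saving at least $d+1$.
\end{lemma}

\begin{proof}
Label the vertices of the ladder $1,\dots,3d$. The prover contracts all other vertices into a single vertex $0$. We have no control over the weights at $0$. Accordingly, we prove the following for $0\le\ell\le d$: every nonnegative quadratic on $\set{0,\dots,3\ell}$ whose weights satisfy~\eqref{eqLadder} for the rungs of level at most $\ell$ has saving at least $\ell+1$. This is clear for $\ell=0$. Let $\ell\ge1$, and let $i,p,q$ be as above.

Consider the four numbers $h(\a,\b)\ce w_{i0}+\a w_{ip}+\b w_{iq}$, where $\a,\b\in\set{\pm1}$. Since $|w_{iq}|\ge2|w_{ip}|$, any two of them differ by at least $2|w_{ip}|$. So at most one has absolute value less than $|w_{ip}|$. Switching $p$ or $q$ preserves~\eqref{eqLadder}, and thus we may assume that
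\begin{equation}\label{eqField}
|h(\a,\b)|\ge|w_{ip}|\ge\sum_{j\in[i-1]}|w_{ij}|\qquad\text{whenever }(\a,\b)\ne(1,1).
\end{equation}
Next, observe that
\[
2w_{pq}=(w_{0q}+w_{pq})+(w_{0p}+w_{pq})-(w_{0p}+w_{0q}).
\]
Hence we can write $\set{0,p,q}=\set{a,b,c}$ so that $|w_{ac}+w_{bc}|\ge\frac23|w_{pq}|$. The prover names $a$ and $b$.

Suppose the adversary chooses the sign $+1$. Then $0,p,q$ become two vertices joined by the weight $w_{ac}+w_{bc}$. Consider the one that does not contain $0$. Its other weights have total absolute value at most
\[
\sum_{j\in[i]}\big(|w_{pj}|+|w_{qj}|\big)\le\frac{6d}L|w_{pq}|=\frac23|w_{pq}|.
\]
So this vertex is dominated, and we contract it using Lemma~\ref{lemMoves}(ii). The prover then contracts $i$ into $0$.

Suppose instead that the adversary chooses $-1$. The prover then names the two vertices that remain from $0,p,q$. After this move, $\s_p=\a\s_0$ and $\s_q=\b\s_0$ for some $(\a,\b)\ne(1,1)$. The weight between $i$ and $0$ is now $h(\a,\b)$, so $i$ is dominated by $0$ by~\eqref{eqField}. We contract it using Lemma~\ref{lemMoves}(ii).

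In both cases, we have used Lemma~\ref{lemMoves}(ii) once and have reached a quadratic on $\set{0,\dots,3\ell-3}$. The weights inside $[3\ell-3]$ are unchanged. The claim follows by induction.
\end{proof}

\subsection{Forcing a ladder}

We next use Ramsey's theorem to obtain~\eqref{eqLadder} with $1$ in place of $L$, and gain the factor $L$ by taking sums.

For an ordered triple $A,B,C$ of vectors with disjoint supports, let
\[
\mathsf L\ce|w(A,B)|,\qquad\mathsf R\ce|w(B,C)|,\qquad\mathsf O\ce|w(A,C)|
\]
be its left, right, and outer weights. The \emph{type} of the triple is an ordering of the three symbols in which the values are nondecreasing, with ties broken by a fixed rule. There are six types.

Now consider a sequence of blocks $C_1,C_2,\dots$. An \emph{item of the first kind} is a vector $C_a$, and an \emph{item of the second kind} is a vector $C_{a'}-C_a$ with $a<a'$. One item \emph{precedes} another if each of its indices is smaller than each index of the other. The sequence is \emph{homogeneous} for a given kind if the items of that kind satisfy the following.
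\begin{itemize}
\item The numbers $w(A,B)$, where $A$ precedes $B$, are all nonnegative or all negative.
\item The triples $A,B,C$, where $A$ precedes $B$ and $B$ precedes $C$, all have the same type.
\end{itemize}
These conditions ask that certain colourings be constant. The colourings are of the $2$- and $3$-subsets of the indices for the first kind, and of the $4$- and $6$-subsets for the second. By Ramsey's theorem~\cite{Ram30}, every sufficiently long sequence has a homogeneous subsequence of any prescribed length. The required length does not depend on $w$.

\begin{lemma}\label{lemOrder}
For every homogeneous sequence, there is a linear order $\prec$ on $[3d]$ with the following property. Let $\G_1,\dots,\G_{3d}$ be nonempty sets of items of the given kind such that
\begin{itemize}
\item every item in $\G_u$ precedes every item in $\G_v$ whenever $u\prec v$;
\item $|\G_{v+1}|\ge L|\G_v|$ for every $v\in[3d-1]$.
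\end{itemize}
Then the vectors $B_v\ce\sum_{A\in\G_v}A$ satisfy~\eqref{eqLadder}.
\end{lemma}

\begin{proof}
Reversing a triple exchanges $\mathsf L$ and $\mathsf R$. So it suffices to treat the three types in which $\mathsf L$ comes before $\mathsf R$, and to reverse $\prec$ for the other three. We construct $\prec$ one level at a time. If $J\ce[i-1]$ has been ordered, we place $i,p,q$ as in the second column below.
\[
\begin{array}{c|c|cccc}
\text{type}&\text{order}&(i;j,p)&(i;p,q)&(p;j,q)&(q;j,p)\\\hline
\mathsf L\le\mathsf O\le\mathsf R&J\prec i\prec p\prec q&\mathsf L\le\mathsf R&\mathsf L\le\mathsf O&\mathsf L\le\mathsf R&\mathsf O\le\mathsf R\\
\mathsf L\le\mathsf R\le\mathsf O&p\prec J\prec i\prec q&\mathsf R\le\mathsf O&\mathsf L\le\mathsf R&\mathsf L\le\mathsf O&\mathsf R\le\mathsf O\\
\mathsf O\le\mathsf L\le\mathsf R&J\prec i\prec q\prec p&\mathsf L\le\mathsf R&\mathsf O\le\mathsf L&\mathsf O\le\mathsf R&\mathsf L\le\mathsf R
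\end{array}
\]
Let $(u;v,v')$ be a rung, and take $A\in\G_u$, $A'\in\G_v$, and $A''\in\G_{v'}$. The last four columns show what the inequality $|w(A,A')|\le|w(A,A'')|$ says once the three items are sorted. In every case, it follows from the type.

We average this inequality over $A,A',A''$. There is no cancellation, since all weights involved have the same sign. Thus,
\[
\frac{|w(B_u,B_v)|}{|\G_u||\G_v|}\le\frac{|w(B_u,B_{v'})|}{|\G_u||\G_{v'}|}.
\]
Since $v<v'$, we have $|\G_{v'}|\ge L|\G_v|$, and~\eqref{eqLadder} follows.
\end{proof}

The prover cannot simply form the sums in Lemma~\ref{lemOrder}, because the adversary picks the signs. However, an adversary who keeps choosing differences also creates a ladder.

\begin{lemma}\label{lemSum}
There is an integer $N$, depending only on $d$, with the following property. Given $m\ge1$ and any $N^m$ blocks of a position, the prover can force either a ladder or a block that is the sum of exactly $2^m$ of the given blocks. All other blocks are left untouched.
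\end{lemma}

\begin{proof}
First let $m=1$. If $N$ is large enough, the given blocks contain a sequence $C_1,C_2,\dots$ of length $\sum_{v\in[3d]}(L^v+1)$ that is homogeneous for the second kind. Let $\prec$ be the order from Lemma~\ref{lemOrder}. Divide the indices into intervals $\set{a_v,\dots,a_v+L^v}$, arranged according to $\prec$, and let
\[
\G_v\ce\set{C_{a+1}-C_a:a_v\le a<a_v+L^v}.
\]
The items of $\G_v$ sum to $C_{a_v+L^v}-C_{a_v}$. For each $v$, the prover names $C_{a_v}$ and $C_{a_v+L^v}$. If the adversary always chooses the difference, the new blocks form a ladder by Lemma~\ref{lemOrder}. Otherwise, one of them is the sum of two given blocks.

For $m\ge2$, divide the blocks into $N$ groups of size $N^{m-1}$ and apply induction to each group. If no ladder appears, we obtain $N$ blocks, each of which is a sum of $2^{m-1}$ given blocks. Now apply the case $m=1$ to these.
\end{proof}

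We are now ready to disprove Conjecture~\ref{conj}.

\begin{proof}[Proof of Theorem~\ref{thmMain}(i)]
Choose $m$ with $2^m\ge L$. Let $f$ be a nonnegative quadratic on $n$ vertices, and set one vertex aside. If $n$ is large enough in terms of $d$, the other vertices contain a sequence of length $\sum_{v\in[3d]}N^{mv}$ that is homogeneous for the first kind. Divide it into intervals $I_v$ of length $N^{mv}$, arranged according to the order from Lemma~\ref{lemOrder}.

The prover applies Lemma~\ref{lemSum} to each interval in turn. Unless a ladder appears along the way, this gives, for every $v$, a block that is the sum of $2^{mv}$ unit vectors from $I_v$. These blocks form a ladder by Lemma~\ref{lemOrder}. So the prover can force a ladder in any case. Lemma~\ref{lemLadder} and~\eqref{eqGame} then give $r(f)\le n-d-1$.
\end{proof}

\section{High rank via stretching partition equations}\label{sec5}

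In this section, we prove Theorem~\ref{thmMain}(ii). We will show that, for $t$ close to $n$, no nonzero $t$-valid quadratic vanishes on all balanced cuts.

\subsection{A closure operation}

For $\Omega\subseteq\set{\pm1}^V$, let $\cl_t(\Omega)$ be the set of all $\rho\in\set{\pm1}^V$ such that every $t$-valid quadratic that vanishes on $\Omega$ also vanishes at $\rho$. We call $\Omega$ \emph{$t$-dense} if $\cl_t(\Omega)=\set{\pm1}^V$. Thus, a nonzero nonnegative quadratic that vanishes on a $t$-dense set has rank greater than $t$.

Applying Proposition~\ref{propStretch} to the quadratics that vanish on $\Omega$ gives the following.

\begin{corollary}\label{corStretch}
If $\tilde g(\Omega')\subseteq\Omega$, then $\tilde g(\cl_t(\Omega'))\subseteq\cl_t(\Omega)$.
\end{corollary}

The next lemma gains one iteration. Its certificate is a small perturbation of a sum of tight integral points. Certificates of this general kind were used for stable sets in~\cite{AT25}.

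\begin{lemma}\label{lemStep}
Let $t\ge1$, $|V|\ge2$, and $\rho\in\set{\pm1}^V$. For distinct $u,v\in V$, let
\[
\Omega_{uv}\ce\set{\s\in\Omega:\s_u\s_v=\rho_u\rho_v}.
\]
If $\rho\in\cl_{t-1}(\Omega_{uv})$ for all distinct $u,v\in V$, then $\rho\in\cl_t(\Omega)$.
\end{lemma}

\begin{proof}
The hypothesis implies $\Omega\ne\emptyset$. Write $\hat\s\ce(1,\delta(\s))$. As $\LS^{t-1}(V)$ is a polytope, its cone is defined by the homogenizations of finitely many $(t-1)$-valid quadratics. Each of these either has a positive sum over $\Omega_{uv}$, or vanishes on $\Omega_{uv}$ and hence at $\rho$. So there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eqColumn}
\sum_{\s\in\Omega_{uv}}\hat\s-\varepsilon\hat\rho\in\cone(\LS^{t-1}(V))\qquad\text{for all distinct }u,v\in V.
\end{equation}
Let $Y\ce\sum_{\s\in\Omega}\hat\s\hat\s^\top-\varepsilon\hat\rho\hat\rho^\top$. This matrix is symmetric and satisfies $Ye_0=\diag(Y)$. One of $Ye_{uv}$ and $Y(e_0-e_{uv})$ is the vector in~\eqref{eqColumn}, and the other is $\sum_{\s\in\Omega\setminus\Omega_{uv}}\hat\s$. Therefore,
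\[
Ye_0=\sum_{\s\in\Omega}\hat\s-\varepsilon\hat\rho\in\cone(\LS^t(V)).
\]
If $f$ is $t$-valid and vanishes on $\Omega$, this gives $-\varepsilon f(\rho)\ge0$, and so $f(\rho)=0$.
\end{proof}

\subsection{Partition equations}

For the rest of this section, let $V=\set0\cup I$ with $0\notin I$, and let $T\ge1$ be a real number. We call $b\in\mZ^V$ \emph{$T$-bounded} if
\[
|b_0|\le T,\qquad1\le b_i\le T\ \text{ for all } i\in I,\qquad\sum_{i\in V}b_i\text{ is even}.
\]
We study the solution set $\Omega(b)\ce\set{\s\in\set{\pm1}^V:b^\top\s=0}$. For $U\subseteq I$, let
\[
\mu_b(U)\ce\min_{p\text{ prime}}\left|\set{i\in U:p\nmid b_i}\right|.
\]
Observe that $\mu_b(U)\le|U|$, and that removing $k$ elements from $U$ lowers $\mu_b(U)$ by at most $k$. If $\mu_b(U)>0$, then the numbers $b_i$ with $i\in U$ have greatest common divisor $1$.

Conditions of this sort are standard for dense subset-sum problems, as is the repeated removal of near-common divisors that we use later (see, for instance,~\cite{GM91}). We prove the facts we need directly.

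\begin{lemma}\label{lemSums}
Let $b$ be $T$-bounded, and let $U\subseteq I$ have $\mu_b(U)\ge6T$. Let $c_i=\pm b_i$ for $i\in U$, where the numbers of positive and negative terms differ by at most one. Then there is $U'\subseteq U$ with $|U'|\le2T$ such that every integer in $[-T,T]$ equals $\sum_{i\in S}c_i$ for some $S\subseteq U'$.
\end{lemma}

\begin{proof}
For $U'\subseteq U$, let $A(U')$ be the set of sums $\sum_{i\in S}c_i$, $S\subseteq U'$, that lie in $[-T,T]$. Start with $U'=\emptyset$, for which $A(U')=\set0$. Add one element at a time, for as long as some element enlarges $A(U')$. This stops after at most $2T$ steps. At that point, if $a\in A(U')$, $i\in U\setminus U'$, and $|a+c_i|\le T$, then $a+c_i\in A(U')$.

The numbers $c_i$ with $i\in U\setminus U'$ have greatest common divisor $1$. They include both signs, since each sign occurs at least $(6T-1)/2>2T$ times in $U$. Hence every integer $m\in[-T,T]$ is a sum of these numbers, with repetitions allowed.

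We order the terms of this sum as follows. While terms of both signs remain, take a positive term if the current partial sum is at most $0$, and a negative term otherwise. After that, the partial sums move monotonically to $m$. All partial sums lie in $[-T,T]$, and so $m\in A(U')$.
\end{proof}

List $I$ in nonincreasing order of $b_i$. We group the first two elements, then the next two, and so on, and call these groups the \emph{couples}. At most one element is left over. By telescoping,
\begin{equation}\label{eqCouples}
\sum_{\text{couples }\set{i,j}}|b_i-b_j|\le T.
\end{equation}

\begin{lemma}\label{lemSolution}
If $b$ is $T$-bounded and $\mu_b(I)\ge6T$, then some $\s\in\Omega(b)$ takes opposite signs on all but at most $2T$ couples.
\end{lemma}

\begin{proof}
Assign the signs $+1,-1,+1,\dots$ along the list. Then $\sum_{i\in I}b_i\s_i\in[0,T]$. Choose $\s_0$ with $b_0\s_0\le0$, so that $b^\top\s$ is an even integer in $[-T,T]$. By Lemma~\ref{lemSums}, some set of at most $2T$ of the numbers $b_i\s_i$, $i\in I$, has sum $b^\top\s/2$. Changing the signs on this set gives the required vector.
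\end{proof}

A \emph{trade} is a vector $z\in\set{0,\pm1}^V$ that is supported in $I$, has at most $4T$ nonzero entries, and satisfies $b^\top z=0$.

\begin{lemma}\label{lemTrades}
Let $b$ be $T$-bounded, and let $U\subseteq I$ have $\mu_b(U)\ge8T$. Then the trades supported in $U$ span the space of all real vectors that are supported in $U$ and orthogonal to $b$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemSums} to $U$ to obtain a set $U_1$, and then to $U\setminus U_1$ to obtain a set $U_2$. For $k\in\set{1,2}$ and each integer $m\in[0,T]$, this gives a vector $v_k(m)\in\set{0,\pm1}^V$ that is supported in $U_k$ and has $b^\top v_k(m)=m$. We take $v_k(0)=0$. The sign of a nonzero entry of $v_k(m)$ does not depend on $m$, so $v_k(m+1)-v_k(m)$ also has entries in $\set{0,\pm1}$.

Let $\phi$ be a linear functional that vanishes on all trades supported in $U$. The trade $v_1(1)-v_2(1)$ shows that $\phi(v_1(1))$ and $\phi(v_2(1))$ have a common value $\lambda$. The trades $v_k(m+1)-v_k(m)-v_{3-k}(1)$ then give $\phi(v_k(m))=\lambda m$. Finally, let $i\in U$ and choose $k$ with $i\notin U_k$. The trade $e_i-v_k(b_i)$ gives $\phi(e_i)=\lambda b_i$. Thus, $\phi$ is a multiple of $b$ on $U$, which proves the claim.
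\end{proof}

We call $\rho\in\set{\pm1}^V$ \emph{far} if $|b^\top\rho|>2T$. The next lemma shows that a single far point in the closure is enough for density.

\begin{lemma}\label{lemFar}
Let $b$ be $T$-bounded with $\mu_b(I)\ge14T$. If a nonnegative quadratic $f$ vanishes on $\Omega(b)$ and at a far point $\rho$, then $f=0$.
\end{lemma}

\begin{proof}
Everything is invariant under $\s\mapsto-\s$. So we fix $\s_0=\rho_0=1$, and regard $f$ and $H\ce b^\top\s$ as functions on $\set{\pm1}^I$. We first show that $f=HG$ for some affine function $G$.

Let $z,z'$ be trades with disjoint supports. The entries of $b$ have an even sum on the support of a trade. Deleting both supports therefore leaves a $T$-bounded vector to which Lemma~\ref{lemSolution} applies. Let $\tau$ be a solution for that vector with $\tau_0=1$, extended by zeros. Then the four vectors $\tau\pm z\pm z'$ lie in $\Omega(b)$, and so
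\[
4w(z,z')=f(\tau+z+z')-f(\tau+z-z')-f(\tau-z+z')+f(\tau-z-z')=0.
\]
By Lemma~\ref{lemTrades}, applied to the complement in $I$ of the support of $z'$, the equation $w(z,z')=0$ also holds for $z=e_i/b_i-e_j/b_j$ whenever $i,j\in I$ lie outside that support. Now fix such a vector $z$ and apply Lemma~\ref{lemTrades} to $I\setminus\set{i,j}$. We find that the equation holds for $z'=e_k/b_k-e_l/b_l$ as well. In terms of $q_{ij}\ce w_{ij}/(b_ib_j)$, this says that
\[
q_{ik}-q_{jk}=q_{il}-q_{jl}\qquad\text{for all distinct }i,j,k,l\in I.
\]
Thus, $c_i\ce(q_{ij}+q_{ik}-q_{jk})/2$ does not depend on $k$. By symmetry, it does not depend on $j$ either. Hence $q_{ij}=c_i+c_j$ for all distinct $i,j\in I$.

It follows that $f-H\sum_{i\in I}c_ib_i\s_i$ is an affine function on $\set{\pm1}^I$, and this function vanishes on $\Omega(b)$. Comparing its values at $\tau\pm z$ (with $z'=0$) shows that its linear part vanishes on every trade. By Lemma~\ref{lemTrades}, the linear part is a multiple of that of $H$. Since $\Omega(b)\ne\emptyset$, the function itself is a multiple of $H$. This proves that $f=HG$.

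Replacing $H,G$ by $-H,-G$ if necessary, we may assume that $H(\rho)>2T$. Then $G(\rho)=0$. Changing one sign changes $H$ by at most $2T$, so $H>0$ and $G\ge0$ at every neighbour of $\rho$ in the cube. Since $G$ is affine, $G\ge0$ on the whole cube. On the other hand, one of the two constant vectors has $H\le T-|I|<-2T$. At this point and at all its neighbours we have $H<0$, and hence $G=0$. Therefore, $G$ is identically zero.
\end{proof}

\subsection{The lower bound}

We can now prove the main result of this section. In the induction, Lemma~\ref{lemStep} gains one iteration for one vertex. When an entry of $b$ is large, or the entries come close to having a common divisor, we give up some vertices instead. The function $\Phi$ below accounts for these losses.

\begin{proposition}\label{propDense}
Let $b$ be $T$-bounded with $\mu_b(I)\ge14T$. Then $\Omega(b)$ is $t$-dense for every integer $t$ with
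\[
0\le t\le\Phi(b,T)\ce|I|-130T-\frac2T\sum_{i\in I}b_i.
\]
\end{proposition}

\begin{proof}
We use induction on $|I|$, for all $T$ and $t$ simultaneously. The hypothesis implies $|I|\ge130T$.

First let $t=0$. By Farkas' lemma, a $0$-valid quadratic is a nonnegative combination of the left-hand sides of~\eqref{eqTri}, which include a positive constant. If it vanishes on $\Omega(b)$, then so does every left-hand side that it uses. Such a function depends on at most three vertices, and it has a zero by Lemma~\ref{lemSolution}. So it has a zero $\rho$ with at most three negative entries in $I$. This point is far, as $b^\top\rho\ge|I|-3-4T>2T$. By Lemma~\ref{lemFar}, the function is zero. Thus, $\Omega(b)$ is $0$-dense.

Now let $t\ge1$. By Lemma~\ref{lemFar}, it suffices to find a far point in $\cl_t(\Omega(b))$. There are three cases.

\smallskip
\emph{Case 1: $\mu_b(I)\ge14T+2$, and $b_i\le T/2$ for all $i\in I$.}
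Let $\rho_i\ce1$ for $i\in I$, and choose $\rho_0$ with $b_0\rho_0\le0$. Then $b^\top\rho\ge|I|-T$, so $\rho$ is far. Given distinct $u\in I$ and $v\in V$, substitute $\s_u=\rho_u\rho_v\s_v$ in $b^\top\s$, and let $b'$ be the resulting coefficient vector. If $v\in I$, then $b'_v=b_u+b_v\in[1,T]$. If $v=0$, then $|b'_0|=|b_0\rho_0+b_u|\le T$. So $b'$ is $T$-bounded. Moreover,
\[
\mu_{b'}(I\setminus\set u)\ge14T\qquad\text{and}\qquad\Phi(b',T)\ge\Phi(b,T)-1.
\]
By induction, $\Omega(b')$ is $(t-1)$-dense. Stretching $v$ back into $u$ and $v$ maps $\Omega(b')$ into $\Omega(b)_{uv}$, and the image of this map on all sign vectors contains $\rho$. By Corollary~\ref{corStretch}, $\rho\in\cl_{t-1}(\Omega(b)_{uv})$. Lemma~\ref{lemStep} now gives $\rho\in\cl_t(\Omega(b))$.

\smallskip
\emph{Case 2: $\mu_b(I)\ge14T+2$, and $b_u>T/2$ for some $u\in I$.}
Substitute $\s_u=s\s_0$, where $s\in\set{\pm1}$ is chosen so that $|b_0+sb_u|\le T$. The resulting vector $b'$ is $T$-bounded, has $\mu_{b'}(I\setminus\set u)\ge14T$, and satisfies
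\[
\Phi(b',T)=\Phi(b,T)-1+2b_u/T\ge\Phi(b,T).
\]
By induction, $\Omega(b')$ is $t$-dense. By Corollary~\ref{corStretch}, the stretching $\rho$ of the all-ones vector lies in $\cl_t(\Omega(b))$. It is far, since $b^\top\rho\ge|I|-1-T$.

\smallskip
\emph{Case 3: $\mu_b(I)<14T+2$.}
Let $\s\in\Omega(b)$ be given by Lemma~\ref{lemSolution}, and let $R_0$ be the union of the couples on which $\s$ takes opposite signs. Then $|I\setminus R_0|\le4T+1$. We construct unions of couples $R_0\supseteq R_1\supseteq\cdots$ and integers $d_0,d_1,\dots$ such that $d_m$ divides $b_i$ for all $i\in R_m$.

Let $d_0\ce1$, and let $p_0$ be a prime attaining $\mu_b(I)$. Given $R_m$, $d_m$, and a prime $p_m$, let $d_{m+1}\ce d_mp_m$. We obtain $R_{m+1}$ from $R_m$ by removing every couple that contains an element $i$ with $d_{m+1}\nmid b_i$. For $m\ge1$, we stop if $\mu_{b/d_m}(R_m)\ge14T/d_m$. Otherwise, we let $p_m$ be a prime attaining $\mu_{b/d_m}(R_m)$ and continue.

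The first step removes at most $2(14T+2)$ elements. For $m\ge1$, the step from $R_m$ removes at most $28T/d_m\le28T/2^m$ elements. At every stage, we therefore have
\[
|I\setminus R_m|\le(4T+1)+(28T+4)+28T\le65T.
\]
In particular, $R_m$ is nonempty, and so $d_m\le T$. Hence the process stops, say with a set $R$ and a divisor $D\in[2,T]$. Also $R\ne I$, because $\mu_b(I)>0$.

Define $b'\in\mZ^{\set0\cup R}$ by
\[
b'_i\ce\frac{b_i}D\quad(i\in R),\qquad b'_0\ce\frac1D\sum_{i\in V\setminus R}b_i\s_i=-\frac1D\sum_{i\in R}b_i\s_i,
\]
and let $T'\ce T/D\ge1$. Since $R$ is a union of couples on which $\s$ takes opposite signs, \eqref{eqCouples} gives $|b'_0|\le T'$. Since $b'_0+\sum_{i\in R}b'_i\s_i=0$, the entries of $b'$ have an even sum. So $b'$ is $T'$-bounded, and $\mu_{b'}(R)\ge14T'$ by the stopping rule. Furthermore,
\[
\Phi(b',T')\ge|I|-65T-\frac{130T}D-\frac2T\sum_{i\in I}b_i\ge\Phi(b,T).
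\]
By induction, $\Omega(b')$ is $t$-dense.

Let $\tilde g$ fix the vertices of $R$, and stretch vertex $0$ into the set $V\setminus R$ with the signs given by $\s$. Then $b^\top\tilde g(\tau)=D\,(b')^\top\tau$ for every $\tau$, so $\tilde g$ maps $\Omega(b')$ into $\Omega(b)$. By Corollary~\ref{corStretch}, the image $\rho$ of the all-ones vector lies in $\cl_t(\Omega(b))$. It is far, since $b^\top\rho\ge|R|-T>2T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(ii) and of the lower bound in Theorem~\ref{thmClique}]
It suffices to show that $r(f_n)\ge n-33\sqrt n$, and we may assume that $n>33^2$. Let $|I|=n-1$, let $b_i\ce1$ for $i\in I$, and let $b_0\ce1-\pi_n$. Then $f_n$ vanishes on $\Omega(b)$. With $T\ce\sqrt n/8$, the vector $b$ is $T$-bounded and $\mu_b(I)=n-1\ge14T$. Also,
\[
\Phi(b,T)\ge n-1-\frac{130}8\sqrt n-16\sqrt n\ge n-33\sqrt n>0.
\]
By Proposition~\ref{propDense}, $\Omega(b)$ is $\lfloor\Phi(b,T)\rfloor$-dense. Since $f_n\ne0$, we get $r(f_n)>\Phi(b,T)$.
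\end{proof}

\section{Revisiting the clique inequality and bounding the Sherali--Adams rank}\label{sec6}

In this section, we first show that the loss of order $\sqrt n$ in Section~\ref{sec5} is unavoidable for $f_n$. The prover splits the inequality into parts that involve nearly disjoint sets of vertices, so that the same iterations can serve all parts.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmClique}]
Let $M$ be the power of two with $\sqrt{2n}\le M<2\sqrt{2n}$. Then $s\ce M/4$ is an integer with $1\le s<n$. Up to switching, every position in the game on $f_n$ has the form $(b^\top\s)^2-\pi_n$ with $b\ge0$. We call $b_i$ the \emph{value} of block $i$.

The prover sets aside a set $S$ of $s$ vertices. As long as two blocks outside $S$ have the same value in $\set{1,2,4,\dots,M/2}$, the prover names them. The new block has either twice that value or value $0$. At the end, each of the values $1,2,4,\dots,M/2$ occurs at most once outside $S$. The prover contracts the blocks with these values, if there are any, into one block.

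Let $f$ be the resulting position, and let $k$ be its number of blocks outside $S$. Each of them contains at most $M$ original vertices, so $k\ge(n-s)/M$. Label one of them $0$, in such a way that the other $k-1$ have values divisible by $M$. Then $f=(u+z)^2-\pi_n$, where
\[
u\ce\s_0\sum_{i\notin S}b_i\s_i,\qquad z\ce\s_0\sum_{i\in S}\s_i.
\]
All values of $u$ are congruent modulo $2M$ to a single integer $h\in[-M,M]$. If $|h|\le M/2$, let $h'\ce h$. Otherwise, let $h'\in\set{0,1}$ have the parity of $h$. We have
\begin{equation}\label{eqSplit}
f=\big((h'+z)^2-\pi_n\big)+\frac1s\sum_{i\in S}(u-h')(u+h'+2s\s_0\s_i).
\end{equation}
Each term is a quadratic, because $\s_0^2=1$. The first is nonnegative, since $h'+z\equiv u+z\equiv n\pmod2$.

The other terms are nonnegative as well. If $|h|\le M/2$, then such a term equals $2Mj\,(2Mj+2h\pm M/2)$ for an integer $j$, and $|2h\pm M/2|<2M$. If $|h|>M/2$, then $|u|\ge M/2+1\ge h'+2s$, so each of the two factors is zero or has the sign of $u$.

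The first term in~\eqref{eqSplit} involves $s+1$ vertices, and each of the others involves $k+1$. A nonnegative quadratic on $m\ge2$ vertices has rank at most $m-2$, by Lemma~\ref{lemMoves}(i) and the case $m=2$. Hence $r(f)\le\max\set{s,k}-1$, and
\[
\sav(f)\ge\min\set{s,k}+1\ge\min\set{\frac M4,\frac nM}\ge\sqrt{\frac n8}.
\]
The bound now follows from~\eqref{eqGame}.
\end{proof}

Next, we consider the Sherali--Adams hierarchy~\cite{SA90} in the edge variables. Take a linear functional $E$ on the functions of $0$-$1$ variables $y_{ij}$ of degree at most $t+1$, with $E(1)=1$. Suppose that $E$ is nonnegative on every product of a left-hand side of~\eqref{eqTri} with at most $t$ factors of the form $y_{ij}$ or $1-y_{ij}$. The set $\SA^t(V)$ consists of the points $(E(y_{ij}))$ that arise in this way. It is known that $\SA^t(V)\subseteq\LS^t(V)$ (see~\cite{Lau03b}), so Theorem~\ref{thmMain}(i) holds for this hierarchy too. A simpler form of our certificate shows that its rank is also $n-o(n)$.

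\begin{proposition}\label{propSA}
Let $|V|=n$. The least $t$ with $\SA^t(V)=\CUT(V)$ is $n-O(n/\log n)$.
\end{proposition}

\begin{proof}
Let $n$ be large, let $g\ce\lfloor\frac14\log_2n\rfloor$, and let $m$ be the least common multiple of $1,\dots,g$. By~\cite{Han72}, $m\le3^g$, and so $m\le\sqrt n\le n/g^2$. Let $t\ce n-3-\lceil2n/g\rceil$. Fix a vertex $0$, and let $\Omega$ be the set of $\s$ with $\s_0=1$ and exactly $m$ negative entries. With $\rho$ the all-ones vector, define
\[
E(F)\ce\frac1{|\Omega|-1}\Big(\sum_{\s\in\Omega}F(\delta(\s))-F(\delta(\rho))\Big).
\]

Let $F$ be one of the products above. It is nonnegative on cut vectors. The edges that occur in $F$ form a graph on $V$ with at least $n-t-2$ components, so at least $2n/g$ components avoid vertex $0$. Fewer than $n/g$ of these have more than $g$ vertices. Hence at least $n/g^2$ of them have a common size $a\le g$. Changing the signs of $\rho$ on $m/a$ such components gives a vector $\s\in\Omega$ with $F(\delta(\s))=F(\delta(\rho))$. Thus $E(F)\ge0$, and $E$ defines a point of $\SA^t(V)$.

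On cut vectors, $(\sum_{i\ne0}y_{0i}-m)^2$ is the square of a linear form in $\s$, and so it is a nonnegative quadratic. It vanishes on $\Omega$ and equals $m^2$ at $\rho$. The corresponding affine function is therefore negative at our point, which shows that $\SA^t(V)\ne\CUT(V)$.
\end{proof}

\section{Some Future Research Directions}\label{sec7}

We close with three questions that our results leave open.

\begin{problem}
What is the order of $n-r(K_n)$?
\end{problem}

Theorem~\ref{thmMain} shows that this quantity tends to infinity and is $O(\sqrt n)$. By Theorem~\ref{thmClique}, a bound of smaller order would have to come from an inequality other than the clique inequality.

\begin{problem}
What is the smallest $n$ with $r(K_n)<n-4$?
\end{problem}

Lemma~\ref{lemMoves}(i) implies that $n-r(K_n)$ is nondecreasing, so Conjecture~\ref{conj} fails for every $n$ from this value on. The clique inequality already has rank below $n-4$ when $n=9$.

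\begin{problem}
What is the rank of $\CUT(V)$ for the semidefinite operator $\LS_+$?
\end{problem}

This operator also requires $Y$ to be positive semidefinite. Theorem~\ref{thmMain}(i) applies to it, but the matrices in Lemma~\ref{lemStep} need not be positive semidefinite. We do not know whether its rank is close to $n/2$, as for the Lasserre hierarchy, or close to $n$, as for $\LS$ and $\SA$.

\begin{thebibliography}{Lau03b}

\bibitem[AT24]{AT24}
Y.~H. Au and L.~Tun\c{c}el.
On rank-monotone graph operations and minimal obstruction graphs for the Lov\'asz--Schrijver SDP hierarchy.
arXiv preprint, January 2024.

\bibitem[AT25]{AT25}
Y.~H. Au and L.~Tun\c{c}el.
Stable set polytopes with rank $|V(G)|/3$ for the Lov\'asz--Schrijver SDP operator.
arXiv:2501.07413, 2025.

\bibitem[BM86]{BM86}
F.~Barahona and A.~R. Mahjoub.
On the cut polytope.
\emph{Math. Programming}, 36:157--173, 1986.

\bibitem[FSP15]{FSP}
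H.~Fawzi, J.~Saunderson, and P.~A. Parrilo.
Sparse sum-of-squares certificates on finite abelian groups.
arXiv:1503.01207, 2015.

\bibitem[GM91]{GM91}
Z.~Galil and O.~Margalit.
An almost linear-time algorithm for the dense subset-sum problem.
\emph{SIAM J. Comput.}, 20:1157--1189, 1991.

\bibitem[Han72]{Han72}
D.~Hanson.
On the product of the primes.
\emph{Canad. Math. Bull.}, 15:33--37, 1972.

\bibitem[HT08]{HT08}
S.-P. Hong and L.~Tun\c{c}el.
Unification of lower-bound analyses of the lift-and-project rank of combinatorial optimization polyhedra.
\emph{Discrete Appl. Math.}, 156:25--41, 2008.

\bibitem[Lau01]{Lau01}
M.~Laurent.
Tighter linear and semidefinite relaxations for max-cut based on the Lov\'asz--Schrijver lift-and-project procedure.
\emph{SIAM J. Optim.}, 12:345--375, 2001.

\bibitem[Lau03a]{Lau03a}
M.~Laurent.
Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope.
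\emph{Math. Oper. Res.}, 28:871--883, 2003.

\bibitem[Lau03b]{Lau03b}
M.~Laurent.
A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0--1 programming.
\emph{Math. Oper. Res.}, 28:470--496, 2003.

\bibitem[Lau04]{Lau04}
M.~Laurent.
Semidefinite relaxations for max-cut.
In \emph{The Sharpest Cut}. SIAM, 2004.

\bibitem[LR05]{LR05}
M.~Laurent and F.~Rendl.
Semidefinite programming and integer programming.
In \emph{Handbook on Discrete Optimization}. Elsevier, 2005.

\bibitem[LS91]{LS91}
L.~Lov\'asz and A.~Schrijver.
Cones of matrices and set-functions and 0--1 optimization.
\emph{SIAM J. Optim.}, 1:166--190, 1991.

\bibitem[Ram30]{Ram30}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem[SA90]{SA90}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems.
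\emph{SIAM J. Discrete Math.}, 3:411--430, 1990.

\end{thebibliography}

\end{document}
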